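# A short proof of well-posedness for the stochastic Landau–Lifshitz–Slonczewski equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys, Jiao and Le proved existence, uniqueness and regularity for the Landau–Lifshitz–Slonczewski equation on the line with small transport noise, together with subsequential convergence of a lattice scheme. We give a short direct proof of these conclusions under a weaker smallness condition. The lattice solutions solve the equation up to an error of order $h$. The $L^2$ estimate that gives uniqueness therefore also shows that they are Cauchy, and no compactness method is needed.

## 1. Setting and result

Primes denote $x$-derivatives, and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. Fix $\alpha>0$, $\gamma\in\mathbb R$, $T<\infty$, and a stochastic basis satisfying the usual conditions and carrying independent Brownian motions $\beta_k$. As in [GJL], let $v\in C([0,T];H^1)$, let $m_0:\mathbb R\to\mathbb S^2$ satisfy $m_0'\in L^2$, and let
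$$W=\sum_k g_k\beta_k,\qquad \sum_k\|g_k\|_{H^2}^2<\infty,\qquad C_\kappa^2:=\Big\|\sum_k\big(g_k^2+g_k'^2+g_k''^2\big)\Big\|_\infty<\infty .$$
Put $\sigma=\sum_k g_k^2$ (called $\kappa^2$ in [GJL]) and $K=\sup\sigma\le C_\kappa^2$. Both $\sigma$ and $\sigma'$ are bounded and Lipschitz. The equation is
$$dm=-m\times(m''+\alpha\, m\times m'')\,dt+m\times(m\times m'+\gamma m')\circ(v\,dt+dW).$$
For $|m|=1$ we have $m\times(m\times m')=-m'$ and $m\times(m\times m'')=-m''-|m'|^2m$. With these identities, the Itô form studied in [GJL] reads
$$dm=A(m)\,dt+G(m)\,dW,\qquad m(0)=m_0,\tag{1}$$
where
$$A(U)=aU''-b\,U\times U''+(a-\mu)|U'|^2U-c_1U'+c_2\,U\times U',\qquad G(U)=-U'+\gamma\,U\times U',$$
$$a=\alpha+\tfrac{1-\gamma^2}2\sigma,\quad b=1+\gamma\sigma,\quad \mu=\tfrac{1+\gamma^2}2\sigma,\quad c_1=v+\tfrac{\gamma^2-1}4\sigma',\quad c_2=\gamma v-\tfrac\gamma2\sigma'.$$
Note that $a-\mu=\alpha-\gamma^2\sigma$. Write
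$$N(U)=\sup_{t\le T}\|U'\|^2+\int_0^T\|U''\|^2dt.$$
A *solution* is a progressively measurable process with $|m|=1$ and $\mathbb E N(m)<\infty$ that satisfies (1) in integrated form in $L^2$. We always take the version with $m-m_0\in C([0,T];L^2)$. The notation $X_i=O_P(\eta_i)$ means that the family $X_i/\eta_i$ is bounded in probability.

**Theorem.** *Assume $2\gamma^2K<\alpha$.*

1. *Equation (1) has a solution $m$ on the given stochastic basis. It is pathwise unique and unique in law.*
2. *If $q\ge2$ and $q\gamma^2K<\alpha$, then*
$$\mathbb E\Big[\sup_{t\le T}\|m'\|^{2q}+\Big(\int_0^T\|m''\|^2dt\Big)^{q/2}\Big]<\infty .$$
3. *Almost surely, $m-m_0\in C^\theta([0,T];L^2)$ for every $\theta<1/2$.*
4. *Let $U_h$, $0<h\le1$, be the quadratic interpolation of the solution of the lattice scheme of [GJL] (see Sections 4 and 5). Then*
$$\sup_{t\le T}\|U_h-m\|^2+\int_0^T\|U_h'-m'\|^2dt=O_P(h^2).$$
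*In particular, along a subsequence, $U_h-m\to0$ almost surely in $C([0,T];L^2)$, and hence in the weighted space $C([0,T];\mathbb H^{-1}_w)$ of [GJL].*

### Previous results

The best previous result, and the only earlier proof I know of, is [GJL, Theorems 2.4 and 2.5]. It gives existence and uniqueness, moments of order $p$ of $\sup_t\|m'\|$ and $\int\|m''\|^2dt$, assertion 3, and convergence of a subsequence of copies of $U_h$ in $C([0,T];\mathbb H_w^{-1})$.

That result requires small noise. The requirement is announced in the introduction of [GJL] and formulated in Lemma 3.5 there, although Theorem 2.4 does not repeat it. For the moment of order $p\ge1$ it reads
$$x_p:=4^{1-1/p}\,b_p^{1/p}(1+|\gamma|)C_\kappa<1,\qquad \alpha>(1+2\gamma^2)C_\kappa^2+\tfrac12x_p,\tag{2}$$
where $b_p$ is the Burkholder–Davis–Gundy constant. Condition (2) plainly implies $2\gamma^2K<\alpha$. In Appendix A we check that it implies $2p\gamma^2K<\alpha$. So the Theorem, with $q=2p$, contains the result of [GJL]. For $\gamma=0$ it gives all moments with no smallness assumption. For $\gamma\ne0$, Appendix B shows that the restriction on $q$ cannot be dropped and is sharp up to the endpoint.

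Among related work, [GJM] treats a fourth-order model with linear transport noise by compactness. The paper [So] proves a convergence rate for a scheme with thermal noise and $H^3$ data, using the known regular solution.

### What is new

The proof in [GJL] uses higher moments of the lattice solutions, fractional time regularity, tightness in weighted spaces, Skorokhod's theorem, weak limits of each nonlinear term, identification of the martingale part, a separate uniqueness proof, and the Yamada–Watanabe theorem. Here one stability estimate and one consistency estimate replace all of these steps. The long lattice energy estimate is reduced to two identities, (8) and (9). The weaker hypothesis and the rate in assertion 4 are by-products.

The scheme, the idea that it makes the quartic terms in the energy balance cancel, and the use of an $L^2$ difference estimate for uniqueness are due to [GJL]. For the deterministic equation, lattice approximation was used in [MP]. No result of these papers is used below.

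## 2. Tools

We use the existence and uniqueness theorem for Hilbert-space SDEs with globally Lipschitz coefficients, the Burkholder–Davis–Gundy inequality, and Kolmogorov's continuity criterion (see [DZ]). We also use Itô's formula in the following form ([KR]; or [LR, Theorem 4.2.5] after localisation).

> Let $z$, $f$, $(\varphi_k)$ be progressively measurable and a.s. square integrable in time, with values in $H^1$, $H^{-1}$, $\ell^2(L^2)$ respectively. If $dz=f\,dt+\sum_k\varphi_k\,d\beta_k$ and $z(0)\in L^2$, then $z$ is continuous in $L^2$ and
> $$d\|z\|^2=\Big(2\langle z,f\rangle+\sum_k\|\varphi_k\|^2\Big)dt+2\sum_k\langle z,\varphi_k\rangle\,d\beta_k .$$

Constants $C$, and those implicit in $O(\cdot)$, are deterministic and independent of $h$. We write $dX\preceq\phi\,dt$ if $dX=\phi_0\,dt+dM$, where $\phi_0\le\phi$ and $M$ is a continuous local martingale. The next lemma is a standard form of the stochastic Gronwall inequality (compare [Sc]).

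**Lemma 1.** *Let $X\ge0$, with $X_0$ deterministic, satisfy $dX\preceq(\lambda X+f-D)\,dt$, where $\lambda,f,D\ge0$ are progressively measurable and a.s. integrable. Put $X^*=\sup_{t\le T}(X_t+\int_0^tD)$. Then for all $R,\eta,y>0$,*
$$\mathbb P(X^*>y)\le \frac{e^R\eta}y+\mathbb P\Big(\int_0^T\lambda\ge R\Big)+\mathbb P\Big(X_0+\int_0^Tf\ge\eta\Big).$$
*In particular, for a family of such processes, $\int_0^T\lambda=O_P(1)$ and $X_0+\int_0^Tf=O_P(\eta_i)$ imply $X^*=O_P(\eta_i)$.*

*Proof.* We may assume $X_0<\eta$. Let $\Lambda_t=\int_0^t\lambda$, and let $\tau$ be the first time at which $\Lambda_t=R$, or $X_0+\int_0^tf=\eta$, or $t=T$. For $t\le\tau$ the product rule gives
$$e^{-R}\Big(X_t+\int_0^tD\Big)\le e^{-\Lambda_t}X_t+\int_0^te^{-\Lambda}D\le\eta+\int_0^te^{-\Lambda}dM.$$
The right side, stopped at $\tau$, is a nonnegative local martingale and hence a supermartingale. It exceeds $e^{-R}y$ with probability at most $e^R\eta/y$. ∎

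## 3. Stability

An *approximate solution* is an adapted process $U$ with $U(0)$ deterministic, such that a.s. $U-m_0\in C([0,T];L^2)$, $|U|\le1$, $N(U)<\infty$, and
$$dU=(A(U)+r)\,dt+\sum_k\big(g_kG(U)+s_k\big)\,d\beta_k .\tag{3}$$
The *defect* $\varepsilon_U=(\|r\|_{H^{-1}}^2+\sum_k\|s_k\|^2)^{1/2}$ is required to lie in $L^2(0,T)$ a.s.

Consider maps $U,V$ into the closed unit ball with $U',V'\in H^1$ and $z=U-V\in L^2$. Put $\ell=1+\|U'\|_\infty+\|V'\|_\infty$. Since
$$A(U)=(aU'-b\,U\times U')'+(a-\mu)|U'|^2U-(c_1+a')U'+(c_2+b')\,U\times U',$$
we have, with pointwise error terms,
$$\begin{aligned}A(U)-A(V)&=\big(az'-b\,U\times z'+O(\ell|z|)\big)'+O(\ell|z'|+\ell^2|z|),\\ G(U)-G(V)&=-z'+\gamma\,U\times z'+O(\ell|z|).\end{aligned}\tag{4}$$
For processes, the embedding $H^1\subset L^\infty$ gives $\int_0^T\ell^2dt\le C(1+N(U)+N(V))$.

**Lemma 2.** *If $U,V$ are approximate solutions and $\varepsilon=\varepsilon_U+\varepsilon_V$, then*
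$$d\|z\|^2\preceq\big(C\ell^2\|z\|^2+C\varepsilon^2-\tfrac\alpha2\|z'\|^2\big)dt.$$

*Proof.* Since $z'\perp U\times z'$ and $|U|\le1$, we have $\sigma|-z'+\gamma U\times z'|^2\le2\mu|z'|^2$. By Itô's formula and (4), the drift of $\|z\|^2$ is therefore at most
$$-2\int(a-\mu)|z'|^2dx+C(\ell\|z\|+\varepsilon)\|z'\|+C(\ell\|z\|+\varepsilon)^2.$$
Now use $2(a-\mu)\ge\alpha$ and Young's inequality. ∎

## 4. The lattice scheme

Identify functions on $h\mathbb Z$ with step functions that are constant on the cells $[ih,(i+1)h)$. Write
$$\varphi^\pm=\varphi(\cdot\pm h),\qquad \partial\varphi=\frac{\varphi^+-\varphi}h,\qquad \Delta\varphi=\frac{\partial\varphi-\partial\varphi^-}h,\qquad \bar\varphi=\frac{\varphi+\varphi^-}2.$$
In this section $m_0$, $g_k$, $W$ and all coefficients stand for their restrictions to $h\mathbb Z$. For $u:h\mathbb Z\to\mathbb R^3$ put
$$\xi=\partial u,\qquad Jy=u\times y,\qquad j=J\xi,\qquad w=J\Delta u .$$
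Then $j^-=u^-\times\xi^-=J\xi^-$ and $hw=j-j^-$. The scheme is $du=A_h(u)\,dt+G_h(u)\,dW$, $u(0)=m_0$, where
$$\begin{aligned}G_h(u)&=(J+\gamma)j,\\ A_h(u)&=-(\bar aJ+\bar b)w+(c_1J+c_2)j-\mu|j|^2u+\tfrac h4\gamma^2\sigma|\xi|^2Jj+\tfrac h2\gamma\sigma^-|\xi^-|^2j .\end{aligned}\tag{5}$$

Suppose $|u|=1$. Then $h|\xi|\le2$, and $J$ is a rotation by a right angle in the plane $u^\perp$, which contains $j$, $j^-$ and $w$. Expanding $|u+h\xi|^2=1=|u-h\xi^-|^2$ gives the normal components in
$$\xi=-Jj-\tfrac h2|\xi|^2u,\qquad \xi^-=-Jj^-+\tfrac h2|\xi^-|^2u,\qquad \Delta u=-Jw-\tfrac12(|\xi|^2+|\xi^-|^2)u.\tag{6}$$

In [GJL], the last three terms of $A_h$ are written as $-\frac12\sigma(\gamma^2\xi\times j+|j|^2u)+\gamma\sigma^-(u\cdot\xi^-)j$. By (6), $\xi\times j=|j|^2u-\frac h2|\xi|^2Jj$ and $u\cdot\xi^-=\frac h2|\xi^-|^2$. So for sphere-valued $u$, (5) is exactly their scheme.

**Lemma 3.** *The scheme has a unique sphere-valued solution $u_h$ with $u_h-m_0\in C([0,T];L^2)$, and*
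$$\sup_{t\le T}\|\partial u_h\|^2+\int_0^T\|\Delta u_h\|^2dt=O_P(1).$$

*Proof. Existence.* At each site, $A_h$ and $G_h$ are polynomials in $(u^-,u,u^+)$ that vanish when $u^-=u=u^+$. For fixed $h$ their coefficients are bounded. Take $\chi=\chi(u^-,u,u^+)$ smooth, compactly supported and equal to $1$ on $(\mathbb S^2)^3$. Then $\chi^2A_h$ and $\chi G_h$ are globally Lipschitz from $m_0+\ell^2(h\mathbb Z)$ to $\ell^2(h\mathbb Z)$, so the SDE with these coefficients has a unique solution. At each site $u\cdot G_h=0$, and hence
$$d|u|^2=\chi^2\big(2u\cdot A_h+\sigma|G_h|^2\big)dt=\chi^2\gamma^2\sigma|j|^2(1-|u|^2)\,dt.$$
This linear equation for $1-|u|^2$ shows that $|u|=1$, and so $\chi=1$, at all times.

*Energy.* Write $\Gamma=G_h(u)$. The drift of $\|\xi\|^2$ is
$$-2\langle\Delta u,A_h(u)\rangle+\sum_k\|\partial(g_k\Gamma)\|^2.$$
For the first term, (5) and (6) give
$$-2\Delta u\cdot A_h=-2\bar a|w|^2-\mu|j|^2(|\xi|^2+|\xi^-|^2)+\tfrac h2\gamma^2\sigma|\xi|^2\,w\cdot j-h\gamma\sigma^-|\xi^-|^2\,w\cdot Jj+O(|w||\xi|).$$
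Set
$$Q=\tfrac12\sigma|j|^2(|\xi|^2+|\xi^-|^2)+h\gamma\sigma^-|\xi^-|^2\,w\cdot Jj .$$
Since $|\xi|^2(hw\cdot j-|j|^2)\le\frac14h^2|\xi|^2|w|^2\le|w|^2$, we obtain
$$-2\Delta u\cdot A_h\le-\big(2\bar a-\tfrac12\gamma^2\sigma\big)|w|^2-Q+C|w||\xi|.\tag{7}$$

For the second term, note that $\partial\Gamma^-=(J+\gamma)w+\xi^-\times j^-$. The vector $\xi^-\times j^-$ has length $|\xi^-||j^-|$, and by (6) it equals $|j^-|^2u+\frac h2|\xi^-|^2Jj^-$. Squaring and using $j=j^-+hw$ yields
$$|\partial\Gamma^-|^2=(1+\gamma^2)|w|^2+|\xi^-|^2\,j\cdot j^-+h\gamma|\xi^-|^2\,w\cdot Jj.\tag{8}$$
For any scalar $g$,
$$|g\Gamma-g^-\Gamma^-|^2=gg^-|\Gamma-\Gamma^-|^2+(g-g^-)\big(g|\Gamma|^2-g^-|\Gamma^-|^2\big).$$
With $\rho=\sum_kg_kg_k^-$, summation by parts therefore gives
$$\sum_k\|\partial(g_k\Gamma)\|^2=\int\rho\,|\partial\Gamma^-|^2dx-\int\Big(\sum_kg_k\Delta g_k\Big)|\Gamma|^2dx.\tag{9}$$
The last integral is $O(\|\xi\|^2)$, because $\Delta g_k$ is an average of $g_k''$. By Cauchy–Schwarz, $|\rho|\le\sqrt{\sigma\sigma^-}\le\bar\sigma$ and $|\rho-\sigma^-|\le Ch$. Together with (8) and $h|\xi^-|\le2$, this gives
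$$\rho\,|\partial\Gamma^-|^2\le2\bar\mu|w|^2+\tfrac12|\xi^-|^2\big(\sigma|j|^2+\sigma^-|j^-|^2\big)+h\gamma\sigma^-|\xi^-|^2\,w\cdot Jj+C|w||\xi|.$$
Integrate, shifting the term $\sigma^-|\xi^-|^2|j^-|^2$ by one site:
$$\sum_k\|\partial(g_k\Gamma)\|^2\le\int\big(2\bar\mu|w|^2+Q\big)dx+C\|w\|\|\xi\|+C\|\xi\|^2.$$

When we add the integral of (7), $Q$ cancels. Moreover $2\bar a-2\bar\mu-\frac12\gamma^2\sigma\ge2\alpha-\frac52\gamma^2K\ge\frac34\alpha$. Thus
$$d\|\xi\|^2\preceq\big(C\|\xi\|^2-\tfrac\alpha2\|w\|^2\big)dt .$$
Since $\|\xi(0)\|\le\|m_0'\|$, Lemma 1 gives $\sup_t\|\xi\|^2+\int_0^T\|w\|^2dt=O_P(1)$.

Finally, telescoping $|\xi|^2$ gives $\|\xi\|_\infty^2\le2\|\xi\|\|\Delta u\|$. So by (6),
$$\|\Delta u\|^2\le\|w\|^2+\int|\xi|^4dx\le\|w\|^2+2\|\xi\|^3\|\Delta u\|,$$
and hence $\|\Delta u\|^2\le2\|w\|^2+4\|\xi\|^6$. ∎

## 5. Consistency

From now on a hat marks the restriction of a function to the lattice, viewed as a step function. Let $P$ be convolution with the tent kernel $h^{-1}(1-|x|/h)_+$. If $\varphi'\in L^2$, then
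$$\|\hat\varphi-\varphi\|\le h\|\varphi'\|,\qquad \|P\varphi-\varphi\|\le h\|\varphi'\|.$$
By duality, $\|Pf-f\|_{H^{-1}}\le h\|f\|$ for $f\in L^2$.

For a step function $\varphi$, on the cell starting at $x_i=ih$,
$$P\varphi(x)=\bar\varphi+(x-x_i)\,\partial\varphi^-+\tfrac12(x-x_i)^2\Delta\varphi .$$
This is the quadratic interpolation of [GJL]. Pointwise, $P\varphi$ is a convex combination of $\varphi^-,\varphi,\varphi^+$, so $\|P\varphi-\varphi\|\le2h\|\partial\varphi\|$. Also, $(P\varphi)'$ is a convex combination of $\partial\varphi^-$ and $\partial\varphi$, and $(P\varphi)''=\Delta\varphi$.

**Lemma 4.** *The process $U_h=Pu_h$ is an approximate solution, and*
$$N(U_h)=O_P(1),\qquad \|U_h(0)-m_0\|\le2h\|m_0'\|,\qquad \int_0^T\varepsilon_{U_h}^2dt=O_P(h^2).$$

*Proof.* Drop the index on $u_h$ and $U_h$, and put $n=\max(|\xi|,|\xi^-|)$. The properties of $P$ give
$$|U|\le1,\quad |U'|\le n,\quad U''=\Delta u,\quad |U-u|\le hn,\quad |U'-\xi|+|U'-\xi^-|=h|\Delta u|.$$
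Also $hn\le2$, and $n^2\le2|\Delta u|$ by (6). The first claim follows from Lemma 3. The second follows from $U(0)-m_0=P(\hat m_0-m_0)+(Pm_0-m_0)$.

Applying $P$ to the scheme gives (3) with
$$r=(P-1)A_h(u)+\big(A_h(u)-A(U)\big),$$
$$s_k=(P-1)(\hat g_k\Gamma)+(\hat g_k-g_k)\Gamma+g_k\big(\Gamma-G(U)\big).$$
Use (6) to eliminate $Jj$, $Jw$ and $|j|^2=|\xi|^2-\frac14h^2|\xi|^4$ from (5). This gives $\Gamma=-\xi+\gamma u\times\xi+O(hn^2)$ and
$$A_h(u)=\bar a\Delta u-\bar b\,u\times\Delta u+\Big(\bar a\,\frac{|\xi|^2+|\xi^-|^2}2-\hat\mu|\xi|^2\Big)u-\hat c_1\xi+\hat c_2\,u\times\xi+O(hn^2+hn^3).$$
Now replace $u$ by $U$, both $\xi$ and $\xi^-$ by $U'$, and the lattice coefficients by the original ones. The pointwise bounds above yield
$$|\Gamma-G(U)|\le Ch|\Delta u|,\qquad |A_h(u)-A(U)|\le Ch\big(n+|\Delta u|\big)+Cn\big(h|\Delta u|+|\hat v-v|\big).$$
In the last bound, measure the first summand in $L^2$ and the second in $L^1$. Both spaces embed in $H^{-1}$.

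For the remaining terms of $r$ and $s_k$ we use
$$\|A_h(u)\|^2+\sum_k\|\partial(\hat g_k\Gamma)\|^2\le C\big(\|\xi\|^2+\|\Delta u\|^2\big),\qquad \sum_k|\hat g_k-g_k|^2\le C_\kappa^2h^2.$$
The first inequality follows from (5), (8) and (9), using $hn\le2$ and $n^2\le2|\Delta u|$. Altogether,
$$\varepsilon_U\le Ch(1+\|\xi\|)(1+\|\Delta u\|),$$
and Lemma 3 finishes the proof. ∎

## 6. Proof of the Theorem

**Convergence.** Let $\mathbb X=C([0,T];L^2)\cap L^2(0,T;H^1)$. Lemmas 1, 2 and 4 give
$$\|U_{h_1}-U_{h_2}\|_{\mathbb X}=O_P(h_1+h_2).$$
So $U_h-m_0$ is Cauchy in probability in the Banach space $\mathbb X$. Call its limit $m-m_0$. Then $m$ is adapted, $m(0)=m_0$, and $\|U_h-m\|_{\mathbb X}=O_P(h)$. This is assertion 4.

**The limit satisfies (1).** Since $\sup_t\|U_h-u_h\|=O_P(h)$, we have $|m|=1$. Along an a.s. convergent subsequence, lower semicontinuity gives $N(m)\le\liminf N(U_h)$. The right side is a.s. finite by Fatou's lemma, because $N(U_h)=O_P(1)$.

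Apply (4) with $z=U_h-m$:
$$\|A(U_h)-A(m)\|_{H^{-1}}\le C\big(\ell\|z'\|+\ell^2\|z\|\big),\qquad \|G(U_h)-G(m)\|\le C\big(\|z'\|+\ell\|z\|\big).$$
As $\int_0^T\ell^2dt=O_P(1)$, these quantities tend to zero in probability, in $L^1(0,T)$ and $L^2(0,T)$ respectively. The defect also tends to zero, so (3) passes to the limit and gives (1) in $H^{-1}$. Since $N(m)<\infty$, almost surely
$$A(m)\in L^2(0,T;L^2),\qquad G(m)\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).\tag{10}$$
Hence (1) holds in $L^2$.

**Moments.** Now put $Y=\|m'\|^2$, $w=m\times m''$ and $\Gamma=G(m)$. By (10), Itô's formula applies to $z=m'$:
$$dY=\Big(-2\langle m'',A(m)\rangle+\sum_k\|(g_k\Gamma)'\|^2\Big)dt+dM,\qquad dM=-2\sum_k\langle m'',g_k\Gamma\rangle\,d\beta_k .$$
We have $m''=-m\times w-|m'|^2m$ and $\Gamma'=-m''+\gamma w$. Consequently, integrating by parts in the second and third lines,
$$\begin{aligned}-2m''\cdot A(m)&=-2a|w|^2-2\mu|m'|^4+O(|w||m'|),\\ \sum_k\|(g_k\Gamma)'\|^2&=\int\Big(2\mu|w|^2+\sigma|m'|^4-\sum_kg_kg_k''\,|\Gamma|^2\Big)dx,\\ -2\langle m'',g_k\Gamma\rangle&=\int\big(2\gamma g_k\,w\cdot m'-g_k'|m'|^2\big)dx.\end{aligned}$$
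Since $\sigma\le2\mu$, the drift of $Y$ is at most $-2(\alpha-\gamma^2K)\|w\|^2+C\sqrt Y\|w\|+CY$. By Minkowski's inequality,
$$d[M]\le\big(2|\gamma|\sqrt{KY}\,\|w\|+C_\kappa Y\big)^2dt.$$

Given $q$ as in assertion 2, choose $\nu>q$ with $\delta:=\alpha-\nu\gamma^2K>0$, and set
$$Z=1+Y+\delta\int_0^t\|w\|^2ds.$$
Since $\delta-2(\alpha-\gamma^2K)+2(\nu-1)\gamma^2K=-\delta$, Itô's formula gives
$$dZ^\nu\preceq\nu Z^{\nu-1}\big(-\delta\|w\|^2+C\sqrt Z\|w\|+CZ\big)dt.$$
Hence $dZ^\nu\preceq CZ^\nu dt$. Lemma 1 gives $\mathbb P(\sup_tZ>y)\le CZ_0^\nu\,y^{-\nu}$, and so $\mathbb E\sup_tZ^q<\infty$.

Because $m'\perp m$, we have $\|m'\|_\infty^2\le2\int|m'\cdot m''|\,dx\le2\sqrt Y\|w\|$. Therefore
$$\|m''\|^2=\|w\|^2+\int|m'|^4dx\le\|w\|^2+2Y^{3/2}\|w\|\le(1+Y)\|w\|^2+Y^2.$$
Thus $\int_0^T\|m''\|^2dt\le C\sup_tZ^2$, which proves assertion 2. The case $q=2$ gives $\mathbb EN(m)<\infty$, so $m$ is a solution.

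**Uniqueness.** Solutions have defect zero, so any two of them coincide by Lemmas 1 and 2. Hence, on any stochastic basis, the solution is the limit in probability of $U_h$. The law of $U_h$ does not depend on the basis, since $u_h$ solves a globally Lipschitz SDE. This completes assertion 1.

**Hölder continuity.** By (10), $\int_0^tA(m)\,ds$ is $\frac12$-Hölder in $L^2$. On the event $\{\sup_t\|m'\|\le R\}$, the stochastic integral in (1) coincides with
$$I_R(t)=\int_0^t\mathbf 1_{\{\|m'\|\le R\}}G(m)\,dW.$$
The Burkholder–Davis–Gundy inequality gives $\mathbb E\|I_R(t)-I_R(s)\|^{2p}\le C_{p,R}|t-s|^p$ for all $p\ge1$. Kolmogorov's criterion, followed by $R\to\infty$, gives assertion 3. ∎

The proof is complete. The two appendices only discuss the hypothesis.

## Appendix A. Condition (2) implies $2p\gamma^2K<\alpha$

Here $b_p$ is any constant such that $\mathbb E\sup|M|^p\le b_p\,\mathbb E\big([M]^{p/2}\big)$ for all continuous martingales starting at $0$. Put $B_p=16^{1-1/p}b_p^{2/p}$. By (2),
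$$\alpha>2\gamma^2K+\tfrac12x_p^2\ge\big(2+\tfrac12B_p\big)\gamma^2K.$$
So it suffices to show that $B_p\ge4(p-1)$.

For $1\le p\le2$, Brownian motion stopped on leaving $(-1,1)$ shows that $b_p\ge1$. With $s=2/p-1\in[0,1]$,
$$4(p-1)=4\,\frac{1-s}{1+s}\le4e^{-2s}\le4^{1-s}=16^{1-1/p}\le B_p.$$

For $p\ge2$, take $M_t=e^{\beta_t-t/2}-1$. Its $L^p(\Omega)$ norm is at least $e^{(p-1)t/2}-1$. By Minkowski's inequality, the $L^{p/2}(\Omega)$ norm of $[M]_t$ is at most $e^{(p-1)t}/(p-1)$. Letting $t\to\infty$ gives $b_p^{2/p}\ge p-1$, and $16^{1-1/p}\ge4$. ∎

## Appendix B. The restriction on $q$ is necessary

Read without its $p$-dependent smallness condition, Theorem 2.4 of [GJL] would assert all moments for one fixed noise. For $\gamma\ne0$ that is false, even for arbitrarily small noise. The mechanism is the one found by Brzeźniak and Veraar [BV] for linear equations.

**Proposition.** *Let $v=0$ and $W=g\beta$, where $g\in C_c^\infty$, $0\le g\le\kappa$, and $g$ equals the constant $\kappa$ on $(-1,1)$. If $2\gamma^2\kappa^2<\alpha<q\gamma^2\kappa^2$, then $\Phi(m_0):=\mathbb E\sup_{t\le T}\|m'\|^{2q}$ is infinite for some $m_0$.*

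*Proof.* Fix a unit vector $e$ and consider the complete metric space of sphere-valued maps in $e+H^1$. By Section 6, $N(m)=O_P(1)$ as $m_0$ ranges over a bounded set. Lemmas 1 and 2 then show that $m-e\in C([0,T];L^2)$ depends continuously on $m_0$, in probability. By Fatou's lemma, $\Phi$ is lower semicontinuous.

Suppose $\Phi$ is finite everywhere. By Baire's theorem, $\Phi\le L$ on some open ball. This ball contains a map $m_0$ that is constant on an interval $I\subset(-1,1)$: insert a short constant piece at $x=0$ into its centre. Choose a positively oriented orthonormal basis $e_1,e_2,e_3$ with $m_0=e_3$ on $I$, and a real $\psi\in C_c^\infty(I)$ with $\|\psi\|=1$. Modify $m_0$ on $I$ to
$$m_0^n=e_3\cos\theta_n+e_1\sin\theta_n,\qquad \theta_n=\epsilon n^{-1}\psi(x)\sin nx.$$
For a small fixed $\epsilon>0$, all the $m_0^n$ lie in the ball. Let $m$ be the solution starting from $m_0^n$, and set
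$$X(t)=\int(m'\cdot e_1+i\,m'\cdot e_2)\,\psi\,e^{-inx}dx.$$
Then $|X|\le\|m'\|$, and $X(0)\to\epsilon/2$ as $n\to\infty$.

Fix $S>0$ and let $\omega_n$ be the supremum of $|m-e_3|$ over $[0,S/n^2]\times I$. By (1) and $N(m)=O_P(1)$, we have $\sup_{t\le S/n^2}\|m-m_0^n\|\to0$ in probability. Since $\|\varphi\|_\infty^2\le2\|\varphi\|\|\varphi'\|$, also $\omega_n\to0$ in probability.

On $I$ the coefficients $a,b$ are constant. In the coordinate $y\cdot e_1+i\,y\cdot e_2$, the map $y\mapsto e_3\times y$ is multiplication by $i$. Testing (1) against $-(\psi e^{-inx})'$ therefore gives, for $t\le S/n^2$,
$$dX=\big(-(a-ib)n^2X+nf_1\big)dt+\big(-\kappa(\gamma+i)nX+f_2\big)d\beta,$$
$$|f_1|\le C\big(\omega_n\|m''\|+1+\|m'\|^2\big),\qquad |f_2|\le C(n\omega_n+1)\|m'\|.$$
Hence $\int_0^{S/n^2}(|f_1|^2+|f_2|^2)\,dt\to0$ in probability.

Let $\tilde X$ solve the same equation with $f_1=f_2=0$ and $\tilde X(0)=X(0)$. It is a geometric Brownian motion, with
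$$|\tilde X(t)|=|X(0)|\exp(-\alpha n^2t-\gamma\kappa n\beta_t).$$
Apply Lemma 1 on $[0,S/n^2]$ to $|X-\tilde X|^2$, with $\lambda=Cn^2$ and $f=C(|f_1|^2+|f_2|^2)$. It shows that $(X-\tilde X)(S/n^2)\to0$ in probability. So $|X(S/n^2)|$ converges in law to $\frac\epsilon2\exp(-\alpha S-\gamma\kappa\beta_S)$, and Fatou's lemma gives
$$L\ge(\epsilon/2)^{2q}\exp\big(2q(q\gamma^2\kappa^2-\alpha)S\big).$$
This is false for large $S$. ∎
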